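\documentclass[12pt]{article}
\usepackage{cite}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{A short proof of the Fredholm determinant formula for the one-dimensional
symmetric simple exclusion process with two-sided Bernoulli initial condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Imamura, Mallick and Sasamoto expressed the generating function of the height of the symmetric
simple exclusion process, started from two Bernoulli densities, as a Fredholm determinant.
We give a short and self-contained proof of their formula for all positions, times and densities.
The process is coupled with a finite model of random exchanges, whose generating function is
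identified with a finite determinant by counting the zeros of a polynomial in one variable.
The Fredholm determinant is the limit of this finite one. The proof uses no duality,
no Bethe ansatz, no moment formula and no symmetrization identity.
\end{abstract}

\section{Introduction and results}

\subsection{The exclusion process and the height function}

The symmetric simple exclusion process (SEP) describes particles on $\Z$, at most one per site,
each of which jumps at rate $1$ to each empty neighboring site. We write $\eta_y(t)\in\{0,1\}$ for the
occupation of the site $y$ at time $t$. The generator is
\begin{equation}
 Lf(\eta)=\sum_{y\in\Z}\left[f(\eta^{y,y+1})-f(\eta)\right],
\end{equation}
where $\eta^{y,y+1}$ is obtained from $\eta$ by swapping $\eta_y$ and $\eta_{y+1}$.
We start from the {\it two-sided Bernoulli initial condition}: the $\eta_y(0)$ are independent,
with mean $\rho_-$ for $y\le 0$ and mean $\rho_+$ for $y>0$. Expectations are written
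$\langle\cdots\rangle$.

Let $Q(0,t)$ be the number of jumps from $1$ to $0$, minus the number of jumps from $0$ to $1$,
up to time $t$. The height function is
\begin{equation}
 N(x,t)=Q(0,t)+
 \begin{cases}
  \sum_{y=1}^{x}\eta_y(t), & x\ge 0,\\
  -\sum_{y=x+1}^{0}\eta_y(t), & x<0.
 \end{cases}
 \label{def:N}
\end{equation}
Because particles cannot overtake each other, the laws of the variables $N(x,t)$ determine the
law of the position of a tagged particle, whose study goes back to Spitzer \cite{Spitzer}
and Arratia \cite{Arratia}.

\subsection{The finite time formula and its known derivations}

Imamura, Mallick and Sasamoto \cite{IMSprl,IMS} obtained the distribution and the large deviation
function of a tagged particle from the following result, which is Theorem 1.1 of \cite{IMS}.

\begin{theorem}\label{thm:GF}
For all $\rho_\pm\in[0,1]$, $x\in\Z$, $t\ge0$ and $\lambda\in\C$,
\begin{equation}
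 \langle e^{\lambda N(x,t)}\rangle=\det(1+\omega K_{x,t})_{L^2(C_0)}\cdot M_0(\lambda),
 \label{GF}
\end{equation}
where
\begin{gather}
 K_{x,t}(\xi_1,\xi_2)=\frac{\xi_1^{|x|}e^{\ve(\xi_1)t}}{\xi_1\xi_2+1-2\xi_2},
 \qquad \ve(\xi)=\xi+1/\xi-2, \label{Kxt}\\
 \omega=\rho_+(e^{\lambda}-1)+\rho_-(e^{-\lambda}-1)+\rho_+\rho_-(e^{\lambda}-1)(e^{-\lambda}-1),
 \label{omega}\\
 M_0(\lambda)=
 \begin{cases}
  (1+\rho_+(e^{\lambda}-1))^{x}, & x\ge0,\\
  (1+\rho_-(e^{-\lambda}-1))^{-x}, & x<0,
 \end{cases}
\end{gather}
and $C_0$ is a circle about the origin, so small that the denominator in \eqref{Kxt} does not
vanish for $\xi_1,\xi_2$ on or inside it.
\end{theorem}

All contours are positively oriented and each contour integral includes a factor $1/(2\pi i)$.
The determinant is the Fredholm series
\begin{equation}
 \det(1+\omega K_{x,t})_{L^2(C_0)}
 =\sum_{k=0}^\infty\frac{\omega^k}{k!}\int_{C_0}\cdots\int_{C_0}
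 \det\big(K_{x,t}(\xi_i,\xi_j)\big)_{i,j=1}^k\prod_{i=1}^k d\xi_i .
 \label{series}
\end{equation}
By Cauchy's theorem its terms do not depend on the radius of $C_0$, which we fix to be $1/4$.

\medskip
\noindent
{\it Remark.} The introduction of \cite{IMS} assigns the density $\rho_+$ to the site $0$.
The proof there (Section 2.2) uses $\rho_-$, as we do. This choice is forced by \eqref{GF}
at $x=-1$, $t=0$, since $N(-1,0)=-\eta_0(0)$.

\medskip
The proof in \cite{IMS} goes through the asymmetric process. It establishes a duality, finds nested
contour integrals for deformed correlations, extends them to coinciding points, takes a singular
symmetric limit of their residue expansion, and sums the moments by means of two combinatorial
identities.

The case $x=0$ had been treated by Derrida and Gerschenfeld \cite{DG}. They used three results of
Tracy and Widom \cite{TWa,TWb}: the Bethe ansatz formula for the $n$-particle transition
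probability, an antisymmetrization identity, and a determinant identity. Recently B\'enichou and
Grabsch \cite{BG} replaced the first step of \cite{DG}, the reduction to the single parameter
$\omega$, by a short stirring argument, and kept the Bethe ansatz for the rest.
In discrete time, Krajnik, Klobas, Bertini and Prosen \cite{KKBP} found the analogous reduction and
Fredholm determinant for the bistochastic six-vertex model, following the Bethe ansatz analysis of
Borodin, Corwin and Gorin \cite{BCG}.

Each of these derivations solves an $n$-particle evolution for every $n$, and then transforms
$n$-fold integrals until a determinant appears. The proof below does neither. Its only ingredients
are an identity among three transpositions, polynomial interpolation, the residue theorem and
Hadamard's inequality.

\subsection{Proof of the formula from two propositions}

We realize the SEP by the stirring construction (see for instance \cite{Arratia,Liggett}).
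Each bond $(y,y+1)$ carries a Poisson clock of rate $1$. The clocks are independent of each other
and of $\eta(0)$. When a clock rings, the contents of its two sites are swapped.
Fix $t$, and call a bond {\it silent} if its clock does not ring during $[0,t]$.
Almost surely the silent bonds cut $\Z$ into finite intervals. The swaps therefore compose to a
permutation $\pi$ of $\Z$ which preserves these intervals, and $\eta_{\pi(y)}(t)=\eta_y(0)$.
For $x\ge0$ we define
\begin{equation}
 H(x,t)=\#\{y\le0:\ \pi(y)>x\}.
 \label{def:H}
\end{equation}
This finite number counts the particles to the right of $x$ at time $t$ for the {\it step}
initial condition, in which exactly the sites $y\le0$ are occupied.

\begin{proposition}\label{prop:omega}
For $x\in\Z$, $t\ge0$ and real $\lambda$, with $\omega$ as in \eqref{omega},
\begin{equation}
 \langle e^{\lambda N(x,t)}\rangle=\langle(1+\omega)^{H(|x|,t)}\rangle\cdot M_0(\lambda).
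\end{equation}
\end{proposition}

\begin{proposition}\label{prop:step}
For $x\ge0$, $t\ge0$ and every $\omega\in\C$, the variable $(1+\omega)^{H(x,t)}$ is integrable and
\begin{equation}
 \langle(1+\omega)^{H(x,t)}\rangle=\det(1+\omega K_{x,t})_{L^2(C_0)}.
 \label{step}
\end{equation}
\end{proposition}

\noindent
{\it Proof of Theorem \ref{thm:GF}.}
Since $K_{x,t}=K_{|x|,t}$, the two propositions give \eqref{GF} for real $\lambda$.
In particular all exponential moments of $N(x,t)$ are finite. Both sides of \eqref{GF} are thus
entire in $\lambda$, and they agree on $\C$.
\qed

\medskip
Proposition \ref{prop:omega} is proved in Section \ref{sec:average}, by the argument given for $x=0$
in \cite{BG}. The simplification offered here lies in the proof of Proposition \ref{prop:step}.
In Section \ref{sec:finite} we solve a finite model by the interpolation method of Korepin and
Izergin \cite{Korepin,Izergin}, and in Section \ref{sec:limit} we let its size tend to infinity.
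Both steps have precedents, which are described in the remarks closing these sections. We have not
seen them combined into a proof of Theorem \ref{thm:GF}. No result of those works is assumed below.

\section{Averaging over the initial condition}
\label{sec:average}

{\it Proof of Proposition \ref{prop:omega}.}
Under stirring, the initial content of the site $y$ crosses the bond $(0,1)$ leftwards a net number
$\ind_{\pi(y)\le0}-\ind_{y\le0}$ of times. A swap of two particles produces one crossing in each
direction and has no net effect, so
$Q(0,t)=\sum_y\eta_y(0)(\ind_{\pi(y)\le0}-\ind_{y\le0})$.
Inserting this and $\eta_{\pi(y)}(t)=\eta_y(0)$ in \eqref{def:N}, we get
\begin{equation}
 N(x,t)=\sum_{y\in\Z}\eta_y(0)\big(\ind_{\pi(y)\le x}-\ind_{y\le0}\big)
 =\sum_{y\in A}\eta_y(0)-\sum_{y\in B}\eta_y(0),
 \label{NAB}
\end{equation}
with the finite sets $A=\{y>0:\pi(y)\le x\}$ and $B=\{y\le0:\pi(y)>x\}$.
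This holds for every initial configuration. For the full lattice $N(x,t)=x$, and hence $|A|-|B|=x$.

Put $g_\pm=1+\rho_\pm(e^{\pm\lambda}-1)>0$, so that $g_+g_-=1+\omega$. Since $\eta(0)$ is
independent of $\pi$, \eqref{NAB} gives
\begin{equation}
 \langle e^{\lambda N(x,t)}\mid\pi\rangle=g_+^{|A|}g_-^{|B|}=
 \begin{cases}
  g_+^{x}\,(1+\omega)^{|B|}, & x\ge0,\\
  g_-^{-x}\,(1+\omega)^{|A|}, & x<0.
 \end{cases}
\end{equation}
For $x\ge0$ we have $|B|=H(x,t)$. For $x<0$ the reflection $y\mapsto1-y$, which preserves the law of
the clocks, shows that $|A|$ has the law of $H(-x,t)$. Averaging over $\pi$ finishes the proof.
\qed

\section{Determinant formula for a finite exchange model}
\label{sec:finite}

\subsection{Definition and result}

Let $m,n\ge0$. Take boxes $a_1,\dots,a_m$, each holding one particle, and empty boxes
$b_1,\dots,b_n$. The box $a_1$ meets $b_1,\dots,b_n$ in this order, then $a_2$ does the same, and so
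on up to $a_m$. When $a_i$ meets $b_k$, the two boxes {\it keep} their contents with probability
$p_{ik}$ and {\it exchange} them with probability $1-p_{ik}$, independently of all other meetings.
Let $H_{m,n}$ be the number of particles in the $a$-boxes at the end.

The expectation $\langle(1+\omega)^{H_{m,n}}\rangle$ is a polynomial of degree at most one in each
$p_{ik}$. We denote by $Z_{m,n}$ the rational function of $u_1,\dots,u_m,v_1,\dots,v_n$ obtained
from it by substituting
\begin{equation}
 p_{ik}=p(u_i-v_k),\qquad p(w)=\frac{w}{1+w}.
\end{equation}

\begin{proposition}\label{prop:finite}
As rational functions, $Z_{m,n}=D_{m,n}$, where
\begin{equation}
 D_{m,n}=\det\left(\delta_{ij}+\frac{\omega\,r_i}{1+u_i-u_j}\right)_{i,j=1}^m,
 \qquad
 r_i=\frac{\prod_{k=1}^n p(u_i-v_k)}{\prod_{l\ne i}p(u_i-u_l)}.
 \label{def:D}
\end{equation}
\end{proposition}

For example, both sides equal $1+\omega p_{11}$ when $m=n=1$, and
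$(1+\omega)(1+\omega p_{11}p_{21})$ when $m=2$, $n=1$.

\subsection{Symmetry in the parameters}

Permuting the $u_i$ permutes the rows and the columns in \eqref{def:D} in the same way, and so leaves
$D_{m,n}$ unchanged. We first show that $Z_{m,n}$ shares this property.

\begin{proposition}\label{prop:sym}
$Z_{m,n}$ is symmetric in $u_1,\dots,u_m$.
\end{proposition}

\noindent
{\it Proof.}
We work in the vector space whose basis is the set $\{0,1\}^{m+n}$ of fillings of the boxes.
Attach the parameter $u_i$ to $a_i$ and $v_k$ to $b_k$. For two boxes $\alpha,\beta$ with parameters
$w_\alpha,w_\beta$, let $P_{\alpha\beta}$ be the operator exchanging their contents, and put
\begin{equation}
 R_{\alpha\beta}=\frac{w_\alpha-w_\beta+P_{\alpha\beta}}{w_\alpha-w_\beta+1}.
\end{equation}
The meeting of $a_i$ and $b_k$ is described by $R_{a_ib_k}$. Therefore
\begin{equation}
 Z_{m,n}=\varphi(T_m\cdots T_1\,\mathbf e),\qquad T_i=R_{a_ib_n}\cdots R_{a_ib_1},
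 \label{ZT}
\end{equation}
where $\mathbf e$ is the initial filling and the linear form $\varphi$ takes the value $(1+\omega)^h$
on a filling with $h$ particles in the $a$-boxes.

For three distinct boxes we have the Yang--Baxter relation \cite{Yang}
\begin{equation}
 R_{\alpha\beta}R_{\alpha\gamma}R_{\beta\gamma}=R_{\beta\gamma}R_{\alpha\gamma}R_{\alpha\beta}.
 \label{YB}
\end{equation}
To check it, write $P,P',P''$ for $P_{\alpha\beta},P_{\alpha\gamma},P_{\beta\gamma}$, and set
$d=w_\alpha-w_\beta$, $d'=w_\beta-w_\gamma$. After clearing denominators, the left hand side is
$(d+P)(d+d'+P')(d'+P'')$, and the difference of the two sides is
\[
 d'[P,P']+d\,[P',P'']-(d+d')[P'',P]+PP'P''-P''P'P .
\]
The three transpositions satisfy $PP'=P'P''=P''P$ and, on taking inverses, $P'P=P''P'=PP''$.
So the three commutators coincide and both triple products equal $P'$. This proves \eqref{YB}.

Now let $j=i+1$ and $R=R_{a_ja_i}$. Operators acting on disjoint pairs of boxes commute, so
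\[
 T_jT_i=(R_{a_jb_n}R_{a_ib_n})\cdots(R_{a_jb_1}R_{a_ib_1}).
\]
Moving $R$ through each bracket by \eqref{YB} gives $R\,T_jT_i=T_iT_jR$. Also, $R$ commutes with
all the other $T_l$. Finally $R\,\mathbf e=\mathbf e$ and $\varphi\circ R=\varphi$, because an
exchange between two $a$-boxes affects neither $\mathbf e$ nor $\varphi$. Hence
\[
 \varphi(T_m\cdots T_jT_i\cdots T_1\mathbf e)
 =\varphi(R\,T_m\cdots T_jT_i\cdots T_1\mathbf e)
 =\varphi(T_m\cdots T_iT_j\cdots T_1\mathbf e).
\]
After interchanging the names of $a_i$ and $a_j$, the last expression is $Z_{m,n}$ with $u_i$ and
$u_{i+1}$ interchanged.
\qed

\subsection{Interpolation}

{\it Proof of Proposition \ref{prop:finite}.}
We may assume that $u_i-u_j\notin\{0,\pm1\}$ for $i\ne j$, and that $m\ge1$, since both sides are $1$
for $m=0$. We use induction on $n$, for all $m$ at once.

Let $n=0$. There are no meetings, so $Z_{m,0}=(1+\omega)^m$. Put $c_j=\prod_{l\ne j}(u_j-u_l)$, and
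let $\ell_j(w)=c_j^{-1}\prod_{l\ne j}(w-u_l)$ be the Lagrange basis of the polynomials of degree
less than $m$. Then
\begin{equation}
 \frac{r_i}{1+u_i-u_j}=\frac{1}{c_i}\prod_{l\ne j}(u_i+1-u_l)=c_i^{-1}\,\ell_j(u_i+1)\,c_j .
\end{equation}
Here $(\ell_j(u_i+1))_{i,j}$ is the matrix of the shift $F(w)\mapsto F(w+1)$ in the Lagrange basis.
In the basis of monomials the shift is triangular with ones on the diagonal.
Thus $D_{m,0}=(1+\omega)^m$ as well.

Let $n\ge1$. Fix $v_2,\dots,v_n$ different from all the $u_i+1$, and consider
$\Delta=Z_{m,n}-D_{m,n}$ as a function of $v_1$. It is a polynomial of degree at most one in each of
$p_{11},\dots,p_{m1}$; for $D_{m,n}$ this is because $p_{i1}$ enters only through $r_i$, in the $i$th
row. Consequently
\begin{equation}
 \Delta\cdot\prod_{i=1}^m(1+u_i-v_1)
 \label{poly}
\end{equation}
is a polynomial in $v_1$ of degree at most $m$. We evaluate $\Delta$ at $m+1$ points.

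\smallskip
\noindent
(a) Let $v_1\to\infty$, so that every $p_{i1}\to1$. In the limit the box $b_1$ never exchanges and can
be removed, and the factor $p_{i1}$ drops out of $r_i$. So $\Delta\to Z_{m,n-1}-D_{m,n-1}=0$,
and \eqref{poly} has degree less than $m$.

\smallskip
\noindent
(b) Let $v_1=u_1$, so that $p_{11}=0$. The first meeting then moves the particle of $a_1$ into $b_1$.
Afterwards the empty box $a_1$ meets only empty boxes. The full box $b_1$ meets only full boxes,
because it is the first partner of every $a_i$. Whatever their outcomes, these meetings change
nothing, so $Z_{m,n}$ reduces to $Z_{m-1,n-1}$ in the remaining variables.
In the determinant, $r_1=0$ makes the first row $(1,0,\dots,0)$, and in every other $r_i$ the factor
$p(u_i-v_1)$ cancels against $p(u_i-u_1)$. So $D_{m,n}$ reduces to $D_{m-1,n-1}$, and $\Delta=0$.
By the symmetry of $Z_{m,n}$ and $D_{m,n}$ in the $u_i$, $\Delta$ vanishes at each of
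$v_1=u_1,\dots,u_m$.

\smallskip
The polynomial \eqref{poly} has degree less than $m$ and has $m$ distinct zeros. Hence $\Delta=0$.
\qed

\medskip
\noindent
{\it Remark.} With the $a$-boxes drawn as rows and the $b$-boxes as columns, this is the rational
stochastic six-vertex model on a rectangle, and we claim no novelty for the statement of Proposition
\ref{prop:finite}. The function $D_{m,n}$ is a modified Izergin determinant. Belliard, Pimenta and
Slavnov \cite{BPS} showed, by the quantum inverse scattering method, that such determinants give the
partition function for general factorized boundary states. For the asymmetric model, the
Korepin--Izergin method was applied to a related observable with free exits by Aggarwal, Borodin and
Wheeler \cite{ABW}; see also Gorin and Nicoletti \cite{GN}.

\section{The continuous time limit}
\label{sec:limit}

This section contains the proof of Proposition \ref{prop:step}. For $t=0$ both sides of \eqref{step}
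equal $1$, because $H(x,0)=0$ and $K_{x,0}$ is analytic inside $C_0$. So we fix $x\ge0$ and $t>0$.
Let $H_m$ denote the variable $H_{m,n}$ for the choice
\begin{equation}
 n=m+x,\qquad p_{ik}=1-e^{-t/m}\quad\text{for all }i,k.
 \label{choice}
\end{equation}

\subsection{Coupling with the stirring process}

\begin{proposition}\label{prop:coupling}
The variables $H_m$ can be constructed from the Poisson clocks so that, almost surely,
$H_m=H(x,t)$ for all large $m$.
\end{proposition}

\noindent
{\it Proof.}
Place $a_i$ on the site $1-i$ and $b_k$ on the site $k$, and let two boxes trade places each time they
meet. Each $a_i$ in turn travels to the right through all the $b$-boxes, shifting them one step to the
left. It meets $b_k$ across the bond $(k-i,k-i+1)$, and it stops on the site $n+1-i$.
The $a$-boxes thus end on the sites $x+1,\dots,n$, and $H_m$ is the final number of particles to the
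right of $x$.

If two boxes keep their contents as they trade places, the occupations of the two sites are swapped.
If they exchange their contents, the occupations stay as they were. We decide that $a_i$ and $b_k$ keep
their contents exactly when the clock of the bond $(k-i,k-i+1)$ rings during
$I_i=((i-1)t/m,\,it/m]$. These events are independent and have the probability required in
\eqref{choice}.

We compare this evolution with stirring from the step initial condition. Choose a finite interval $W$
of sites which contains $0,\dots,x+1$ and is bounded by two silent bonds. In neither evolution does a
particle cross these bonds, so all the particles counted by $H_m$ or by $H(x,t)$ lie in $W$.
Almost surely the clocks inside $W$ ring finitely often up to time $t$, at distinct times in $(0,t)$.
For large $m$ the boxes cover $W$, and these times fall in distinct intervals $I_i$.
A ring of the bond $(y,y+1)$ at a time $s\in I_i$ is used by the meeting of $a_i$ and $b_{y+i}$,
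provided that $1\le y+i\le m+x$. This holds for large $m$, because $i/m\to s/t\in(0,1)$.
So, for large $m$, the two evolutions start from the same configuration in $W$ and perform there the
same swaps in the same order.
\qed

\subsection{From the finite determinant to the Fredholm determinant}

We substitute $\xi=p(w)$ in \eqref{series}. The circle $C_0$ becomes a circle $\Gamma$ which surrounds
the origin and lies in $|w|\le1/3$, and
\begin{equation}
 \xi_1\xi_2+1-2\xi_2=\frac{1+w_1-w_2}{(1+w_1)(1+w_2)},\qquad
 d\xi=\frac{dw}{(1+w)^2},\qquad
 \ve(\xi)=\frac1w-\frac1{1+w}.
\end{equation}
The factors $1+w_i$ coming from the rows and columns of the determinant cancel those from the
$d\xi_i$. Hence, if for a continuous function $f$ on $\Gamma$ we put
\begin{equation}
 \mathcal D[f]=\sum_{k=0}^\infty\frac{\omega^k}{k!}\int_\Gamma\cdots\int_\Gamma
 \det\left(\frac{1}{1+w_i-w_j}\right)_{i,j=1}^k\prod_{i=1}^k f(w_i)\,dw_i ,
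 \label{def:calD}
\end{equation}
then
\begin{equation}
 \det(1+\omega K_{x,t})_{L^2(C_0)}=\mathcal D[f_\infty],\qquad
 f_\infty(w)=p(w)^x\exp\left(\frac tw-\frac t{1+w}\right).
 \label{finf}
\end{equation}
On and inside $\Gamma$ we have $|1+w_i-w_j|\ge1/3$. By Hadamard's inequality, the $k$th term of
\eqref{def:calD} is at most $(C|\omega|\sup_\Gamma|f|)^k\,k^{k/2}/k!$ in modulus, with an absolute
constant $C$. So $\mathcal D[f]$ is entire in $\omega$, and it is continuous under uniform convergence
of $f$ on $\Gamma$.

\medskip
\noindent
{\it Proof of Proposition \ref{prop:step}.}
Set all $v_k=0$, take distinct points $u_1,\dots,u_m$ inside $\Gamma$, and let
\begin{equation}
 f(w)=\frac{p(w)^n}{\prod_{i=1}^m p(w-u_i)} .
\end{equation}
Inside $\Gamma$ this function has at most simple poles, at the points $u_i$, and its residues are the
numbers $r_i$ of \eqref{def:D}. The residue theorem gives
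\begin{equation}
 \mathcal D[f]=\sum_{k=0}^\infty\frac{\omega^k}{k!}\sum_{i_1,\dots,i_k=1}^m
 \det\left(\frac{r_{i_\alpha}}{1+u_{i_\alpha}-u_{i_\beta}}\right)_{\alpha,\beta=1}^k
 =D_{m,n}=Z_{m,n}.
 \label{res}
\end{equation}
The second equality is the expansion of \eqref{def:D} in principal minors, the terms with a repeated
index being zero. The third is Proposition \ref{prop:finite}.

Both $\mathcal D[f]$ and $Z_{m,n}$ are continuous in the $u_i$ inside $\Gamma$, so they remain equal
when the $u_i$ coincide. For large $m$ we may therefore take $n=m+x$ and all $u_i$ equal to
$u=e^{t/m}-1$. Then $p(u)=1-e^{-t/m}$, as in \eqref{choice}, and we obtain
\begin{equation}
 \langle(1+\omega)^{H_m}\rangle=\mathcal D[f_m],\qquad
 f_m(w)=p(w)^x\left(\frac{1-u/(1+w)}{1-u/w}\right)^{m}.
 \label{discrete}
\end{equation}

Now let $m\to\infty$. Since $mu\to t$, we have $f_m\to f_\infty$ uniformly on $\Gamma$, and hence
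$\mathcal D[f_m]\to\mathcal D[f_\infty]$. If $|1+\omega|\le1$, the expectation in \eqref{discrete}
tends to $\langle(1+\omega)^{H(x,t)}\rangle$, by Proposition \ref{prop:coupling} and bounded
convergence. In view of \eqref{finf}, this proves \eqref{step} for $|1+\omega|\le1$.

In other words, the power series $\sum_{h\ge0}\mathbb P[H(x,t)=h]\,z^h$ agrees on the unit disc with an
entire function of $z=1+\omega$. It is then the Taylor series of that function, and converges to it
absolutely for every $z$. This proves \eqref{step} for all $\omega\in\C$.
\qed

\medskip
\noindent
{\it Remark.} Formula \eqref{discrete} is a form of the discrete time determinant of \cite{KKBP}.
That exclusion processes arise as limits of stochastic six-vertex models is well known \cite{BCG}.
A general proof by coupling was given by Aggarwal \cite{Aggarwal}, and Proposition
\ref{prop:coupling} is an elementary instance of that idea. Borodin and Olshanski \cite{BO} used this
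limit to obtain a determinantal formula for the asymmetric process. St\'ephan \cite{Stephan} took a
similar limit of the Izergin determinant to express the return probability of a domain wall in the
XXZ chain as a Fredholm determinant.

\end{document}
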